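\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimh}{\dim_{\mathrm{H}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{H\"older densities for Brownian images of translated sets and Kaufman's question on interior points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Brownian images of sets and measures that may depend on the path. We prove that almost surely, for every compactly supported measure on the line with Frostman exponent $s>1/2$, the image of its translate by $t$ under linear Brownian motion has a H\"older continuous density for all $t$ outside a set of dimension at most $3/2-s$. Hence almost surely, for every Borel set $E$ of dimension greater than $1/2$, the image of $E+t$ contains an interval for almost every $t$. This answers a question of Kaufman. The same conclusion holds, with threshold $Hd$, for fractional Brownian motion of index $H$ from $\R^N$ to $\R^d$ whenever $Hd\leq N/2$.
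\end{abstract}

\section{Introduction}

Let $X\colon\R^N\to\R^d$ be a fractional Brownian motion of index $H\in(0,1)$. This is the continuous centred Gaussian field with $X(0)=0$ whose coordinates are independent and satisfy
\[
\E\,(X_i(u)-X_i(v))^2=|u-v|^{2H}.
\]
For $N=d=1$ and $H=1/2$ it is two-sided linear Brownian motion, and we call this the \emph{Brownian case}. Almost surely, $X$ is locally H\"older continuous of every order less than $H$, see Kahane \cite[Chapter~18]{Kahane}. For a compactly supported Borel probability measure $\mu$ on $\R^N$ and $t\in\R^N$, define a measure $\nu_t$ on $\R^d$ by
\[
\nu_t(A)=\mu(\{u:X(u+t)\in A\}).
\]
If $\mu$ is carried by $E$, then $\nu_t$ is carried by $X(E+t)$. We write $\dimh$ for Hausdorff dimension, $\mathcal L$ for Lebesgue measure and $B(x,R)$ for closed balls.

The image of a fixed Borel set $E$ is well understood. Almost surely
\begin{equation}\label{eq:dim}
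\dimh X(E)=\min\{d,\dimh E/H\},
\end{equation}
and if $\dimh E>Hd$ then $X(E)$ has interior points almost surely. The second fact is due to Kaufman \cite{Kaufman75} in the Brownian case, and to Pitt \cite{Pitt} and Kahane \cite{Kahane} in general. See Shieh and Xiao \cite{SX} and Erraoui and Hakiki \cite{EH} for extensions. In all these results the exceptional event depends on $E$.

When $N\leq Hd$, formula \eqref{eq:dim} holds almost surely for all $E$ at once, by Kaufman \cite{Kaufman69} for planar Brownian motion and by Monrad and Pitt \cite{MP} in general. From now on we assume that $Hd<N$. Then such uniform statements fail, because $E$ can be built from the level sets of $X$. For instance, $E=X^{-1}(\R^d\setminus\Q^d)$ has full measure and its image has empty interior. Balka and Peres \cite{BP} recover uniform dimension results by restricting the time set.

Kaufman \cite{Kaufman89} discovered that a translation also restores uniformity. In the Brownian case, he proved that almost surely, for every closed set $E$, the set $X(E+t)$ has the dimension given by \eqref{eq:dim} for almost every $t$, and
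\begin{equation}\label{eq:kaufman}
\dimh E>Hd\quad\Longrightarrow\quad\mathcal L(X(E+t))>0\ \text{ for almost every }t.
\end{equation}
Khoshnevisan, Wu and Xiao \cite{KWX} extended these results to the Brownian sheet, and Wu and Xiao \cite{WX} to fractional Brownian motion.

Can positive measure in \eqref{eq:kaufman} be replaced by non-empty interior? This question goes back to Kaufman, see \cite{Kaufman89,KWX,WX}. We know of no earlier answer, even to the weak form that asks for a single good $t$ for each $E$. The corresponding question for orthogonal projections has a negative answer. Indeed, the complement of the rational translates of a planar null set containing a line in every direction has full measure, and all its projections to lines have empty interior. A second moment estimate followed by Sobolev embedding, as in Peres and Schlag \cite{PS}, would require $\dimh E>2Hd$. In the Brownian case no set satisfies this.

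We show that the answer to Kaufman's question is positive. We work with measures for which there is $K>0$ such that
\begin{equation}\label{eq:frostman}
\mu(B(u,R))\leq KR^s\quad\text{for all }u\in\R^N\text{ and }R>0.
\end{equation}

\begin{theorem}\label{thm:main}
Let $Hd<N$. Almost surely, the following holds simultaneously for all $s>Hd$ and all compactly supported Borel probability measures $\mu$ satisfying \eqref{eq:frostman} for some $K$. The measure $\nu_t$ is absolutely continuous with a H\"older continuous density for every $t\in\R^N$ outside a set of Hausdorff dimension at most $\max\{Hd,\,3Hd-s\}$.
\end{theorem}

For sets, this gives the following.

\begin{corollary}\label{cor}
Let $Hd<N$. Almost surely, every Borel set $E\subset\R^N$ with $\dimh E>Hd$ satisfies
\begin{equation}\label{eq:exc}
\dimh\{t\in\R^N:X(E+t)\text{ has empty interior}\}\leq\max\{Hd,\,3Hd-\dimh E\}.
\end{equation}
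In particular, if $Hd\leq N/2$ then $X(E+t)$ has interior points for almost every $t$. In the Brownian case, $X(E+t)$ contains an interval for all $t$ outside a set of dimension at most $3/2-\dimh E<1$.
\end{corollary}

We comment on the sharpness of these statements. The threshold $Hd$ for $E$ cannot be lowered: if $\dimh E<Hd$, then H\"older continuity makes $X(E+t)$ a null set for every $t$.

The term $Hd$ in \eqref{eq:exc} cannot be lowered either. Fix $x\in\Q^d$, $H'<H$ and a closed cube $J$ with $0\notin J$. For large $j$, a dyadic cube of side $2^{-j}$ can meet $X^{-1}(x)\cap J$ only if $|X-x|\leq2^{-jH'}$ at its centre, and this has probability $O(2^{-jH'd})$. By Markov's inequality and the Borel--Cantelli lemma, $X^{-1}(x)\cap J$ has upper box dimension at most $N-Hd$ almost surely. Let $T$ be a countable union of self-similar sets whose dimensions increase strictly to $Hd$. Then
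\[
E=\R^N\setminus\bigcup_{x\in\Q^d}\big(X^{-1}(x)-T\big)
\]
has full measure, while $X(E+t)\cap\Q^d=\emptyset$ for all $t\in T$. The subsets of $E$ inherit the last property. Thus \eqref{eq:exc} is optimal for sets of dimension at least $2Hd$.

We do not know whether the term $3Hd-\dimh E$ is needed. Because of it, our result for fractional Brownian motion with $N/2<Hd<N$ is only partial: we obtain interior points for almost every $t$ when $\dimh E>3Hd-N$, and we leave the remaining dimensions open. We also do not treat the Brownian sheet.

We obtain interior points from a H\"older density, as B\'ar\'any and Rams \cite{BR}, building on \cite{EH}, did for randomly perturbed self-similar measures. They view the density as a stochastic process indexed by the point $x$. They bound moments of arbitrarily high order of its increments by Fourier inversion, using that every cylinder carries its own independent perturbation. Kolmogorov's continuity theorem then gives a H\"older density, and interior points follow. Here the short range part of $X$ plays the role of these perturbations. Conditioning on the coarse scales in this way is also in the spirit of Shmerkin and Suomala \cite{SS}.

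The difficulty here is that our process must be indexed as well by the measure $\mu$ and by a choice of a level $x$ for every $t$. This index set is infinite dimensional. We therefore use a chaining argument, Lemma~\ref{lem:chain}, in which the order of the moments grows along the chain. It approximates a convolution in two ways, by sampling characters and by sampling points. Both are instances of Maurey's empirical method \cite{Pisier}. The idea of combining them, which produces the coefficient $3$ above, comes from the work of Alon and Pham \cite{AP} on sumsets and random Cayley graphs. We prove the version that we need.

\section{Main tools}

We begin with two classical results.

\begin{theorem}[Frostman's lemma]\label{thm:frostman}
If $E\subset\R^N$ is a Borel set and $0<s<\dimh E$, then some Borel probability measure with compact support contained in $E$ satisfies \eqref{eq:frostman} for some $K$.
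\end{theorem}

See Mattila \cite[Theorem~8.8]{Mattila}.

\begin{theorem}[Hoeffding's inequality]\label{thm:hoeffding}
Let $\xi_1,\ldots,\xi_n$ be independent centred real random variables with $|\xi_j|\leq a_j$, and let $V=\sum_ja_j^2$. Then for $y>0$ and $p\geq2$,
\[
\P\Big(\Big|\sum_j\xi_j\Big|\geq y\Big)\leq2e^{-y^2/(2V)}
\qquad\text{and}\qquad
\Big(\E\Big|\sum_j\xi_j\Big|^p\Big)^{1/p}\leq C\sqrt{pV},
\]
where $C$ is an absolute constant.
\end{theorem}

The first inequality is in \cite{Hoeffding}, and the second follows by integrating it.

The independent perturbations come from a standard white noise representation of $X$.

\begin{proposition}\label{prop:split}
There are a constant $c_0>0$ and a continuous Gaussian field $Y$ such that $Y-Y(0)$ has the law of $X$ and the following holds. For every $r\in(0,1]$ we can write $Y=Y^\flat+Y^\sharp$, where
\begin{itemize}
\item the fields $Y^\flat$ and $Y^\sharp$ are independent,
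\item each $Y^\sharp(u)$ is a centred Gaussian vector with covariance matrix $c_0r^{2H}\mathrm{Id}$,
\item the restrictions of $Y^\sharp$ to sets at mutual distances at least $r$ are jointly independent.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\chi\neq0$ be a smooth radial function on $\R^N$ supported in $B(0,1/2)$, and let $W$ be an $\R^d$-valued white noise on $\R^N\times(0,\infty)$. Put
\[
Y(u)=\iint w^{H-(N+1)/2}\Big(\chi\Big(\frac{u-y}{w}\Big)-\mathbf 1_{\{w>1\}}\,\chi\Big(\frac{-y}{w}\Big)\Big)\,W(dy,dw).
\]
The integrand is square integrable because $0<H<1$. Each coordinate of $Y(u)-Y(v)$ has variance
\[
\int_0^\infty w^{2H-1}\big\|\chi(\cdot+(u-v)/w)-\chi\big\|_2^2\,dw .
\]
By scaling and rotation invariance, this is a constant multiple of $|u-v|^{2H}$. We normalise $\chi$ so that the constant is $1$, and take a continuous version of $Y$. Let $Y^\sharp$ and $Y^\flat$ be the integrals over $w\leq r$ and $w>r$. The three properties hold with $c_0=\|\chi\|_2^2/(2H)$, since $Y^\sharp(u)$ depends only on the noise in $B(u,r/2)\times(0,r]$.
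\end{proof}

Our last tool is the chaining lemma. Let $G$ be a finite abelian group, $\cX$ a finite non-empty set and $q\geq1$ an integer. We call a function $h$ on $\cX\times G$ \emph{$q$-admissible} if
\begin{equation}\label{eq:h}
h(x,g)=\sum_{t\in\pi^{-1}(x)}a(g-t)\,b(t)
\end{equation}
for some map $\pi\colon G\to\cX$ and some probability vectors $a,b$ on $G$ with
\begin{equation}\label{eq:adm}
\|a\|_\infty\leq q^{-1},\qquad\|b\|_\infty\leq q^{-1},\qquad\|a\|_\infty\|b\|_\infty\leq q^{-3}.
\end{equation}
In other words, $h$ is the law of $(\pi(t),u+t)$ when $u$ and $t$ are independent with laws $a$ and $b$. For $\cN\subset\cX\times G$ we write $\|\varphi\|_\cN=(\sum_\cN\varphi^2)^{1/2}$.

\begin{lemma}\label{lem:chain}
Let $\cN\subset\cX\times G$, $A>0$ and $L=\log(8|G||\cX|)$. Let $S$ be a random linear functional on $\R^{\cX\times G}$ such that
\begin{equation}\label{eq:moments}
\big(\E|S(\varphi)|^p\big)^{1/p}\leq A\sqrt p\,\|\varphi\|_\cN\quad\text{for all }\varphi\text{ and all }p\geq2.
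\end{equation}
Then, on an event of probability at least $1-e^{-L}$, every $q$-admissible $h$ satisfies
\[
|S(h)|\leq CAL\Big(\frac1q\sum_\cN h\Big)^{1/2},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $I\geq0$ be the least integer with $4^I\geq q$, so that $4^I<4q$. Put $\beta_i=2^{1-i}q^{-3/2}$ for $0\leq i\leq I$, and note that $\beta_I\leq2q^{-2}$. We first construct two kinds of approximations of an admissible $h$, each taken from a small family that does not depend on $h$.

\smallskip
\emph{Sampling characters.} Let $\mathcal D$ consist of the function $0$ and the functions $\pm\operatorname{Re}\gamma$, $\pm\operatorname{Im}\gamma$, where $\gamma$ runs over the characters of $G$. Write $b_x=b\mathbf 1_{\pi^{-1}(x)}$, so that $h(x,\cdot)=a*b_x$. By Fourier inversion, the Cauchy--Schwarz inequality and Parseval's identity,
\[
a*b_x=\sum_\gamma c_\gamma\gamma\qquad\text{with}\qquad\sum_\gamma|c_\gamma|\leq\|a\|_2\|b_x\|_2 .
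\]
Taking real parts, we see that $h(x,\cdot)$ belongs to $\alpha_x$ times the convex hull of $\mathcal D$, where $\alpha_x=2\|a\|_2\|b_x\|_2$. The vectors $b_x$ have disjoint supports, so \eqref{eq:adm} gives
\begin{equation}\label{eq:alpha}
\sum_x\alpha_x^2=4\|a\|_2^2\|b\|_2^2\leq4q^{-3}.
\end{equation}

Fix $i$. If $\alpha_x\leq\beta_i$, put $n_x=0$ and $\tilde h_i(x,\cdot)=0$. Otherwise put $n_x=\lceil\alpha_x^2/\beta_i^2\rceil$. In the second case $\beta_i\sqrt{n_x}\geq\alpha_x$ and $0\in\mathcal D$, so $h(x,\cdot)$ is the mean of $\beta_i\sqrt{n_x}\,\omega$ for a suitable random element $\omega$ of $\mathcal D$. Take independent copies $\omega_1,\ldots,\omega_{n_x}$ of $\omega$ and set
\[
\tilde h_i(x,\cdot)=\beta_i\,n_x^{-1/2}(\omega_1+\cdots+\omega_{n_x}).
\]
By Theorem~\ref{thm:hoeffding}, for each $g$ the probability that $|\tilde h_i(x,g)-h(x,g)|>3L\beta_i$ is at most $2e^{-9L^2/8}<1/|G|$. We may therefore fix the samples so that $|\tilde h_i-h|\leq3L\beta_i$ on all of $\cX\times G$. Then $T_i=\max\{\tilde h_i-3L\beta_i,0\}$ satisfies
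\begin{equation}\label{eq:T}
0\leq h-T_i\leq\min\{h,\,6L\beta_i\}.
\end{equation}

By \eqref{eq:alpha}, we have $T_0=0$ and $\sum_xn_x\leq2\beta_i^{-2}\sum_x\alpha_x^2\leq2\cdot4^i$. Thus $T_i$ is determined by $i$ and a list of at most $2\cdot4^i$ elements of $\cX\times\mathcal D$. Since $|\cX||\mathcal D|+1\leq e^L$, the function $T_i$ lies in a family $\mathcal T_i$, independent of $h$, with
\[
\log|\mathcal T_i|\leq2\cdot4^iL .
\]

\emph{Sampling points.} Let $u_1,\ldots,u_q$ have law $a$ and $t_1,\ldots,t_q$ have law $b$, all independent. We write $\E'$ for the expectation over these variables only. Put
\[
h'(x,g)=q^{-2}\sum_{j,l=1}^q\mathbf 1\{\pi(t_l)=x,\ u_j+t_l=g\}.
\]
Then $\E'h'=h$, and $h'$ lies in a family $\mathcal H$, independent of $h$, with $\log|\mathcal H|\leq2qL$.

We estimate the variance of $h'(x,g)$. The indicators with indices $(j,l)$ and $(j',l')$ are independent unless $j=j'$ or $l=l'$. The $q^2$ diagonal covariances are at most $h(x,g)$ each. If $j=j'$ and $l\neq l'$, both indicators equal $1$ only when $t_{l'}=t_l$, so their covariance is at most $h(x,g)\|b\|_\infty$. Similarly, it is at most $h(x,g)\|a\|_\infty$ if $l=l'$ and $j\neq j'$. There are at most $q^3$ terms of each of these two kinds, so by \eqref{eq:adm}
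\begin{equation}\label{eq:var}
\E'(h'-h)^2\leq3q^{-2}h\quad\text{at every point of }\cX\times G .
\end{equation}

\emph{Chaining.} Consider the sets of differences $\mathcal F_i=\mathcal T_i-\mathcal T_{i-1}$ for $1\leq i\leq I$, and $\mathcal F_{I+1}=\mathcal H-\mathcal T_I$. With $p_i=4^{i+2}L$, we have $|\mathcal F_i|\leq e^{p_i/2}$ for all $1\leq i\leq I+1$. By \eqref{eq:moments} with $p=p_i$ and Markov's inequality, the bound
\begin{equation}\label{eq:good}
|S(\varphi)|\leq eA\sqrt{p_i}\,\|\varphi\|_\cN
\end{equation}
fails for a given $\varphi$ with probability at most $e^{-p_i}$. Hence \eqref{eq:good} holds for all $i$ and all $\varphi\in\mathcal F_i$, outside an event of probability at most $\sum_{i\geq1}e^{-p_i/2}\leq e^{-L}$. Fix such a realisation of $S$.

Let $h$ be admissible and put $M=\sum_\cN h$. By \eqref{eq:T}, we have $(T_i-T_{i-1})^2\leq6L\beta_{i-1}h$. Therefore
\[
|S(T_I)|\leq\sum_{i=1}^I|S(T_i-T_{i-1})|\leq CAL\sum_{i=1}^I\big(2^iq^{-3/2}M\big)^{1/2}\leq CAL(M/q)^{1/2}.
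\]
By \eqref{eq:T} and \eqref{eq:var},
\[
\E'\|h'-T_I\|_\cN^2=\sum_\cN\big(\E'(h'-h)^2+(h-T_I)^2\big)\leq(3+12L)\,q^{-2}M .
\]
Since $S$ is linear and $p_{I+1}\leq256qL$, it follows that
\[
|S(h-T_I)|\leq\E'|S(h'-T_I)|\leq eA\sqrt{p_{I+1}}\,\E'\|h'-T_I\|_\cN\leq CAL(M/q)^{1/2}.
\]
Adding the two bounds proves the lemma.
\end{proof}

\section{H\"older density for typical translates}

Fix a smooth function $\phi\geq0$ on $\R^d$ with integral $1$, supported in $B(0,1)$ and positive on $B(0,1/2)$. For $k\geq0$ let $\phi_k(y)=2^{kd}\phi(2^ky)$ and
\[
\vartheta_{t,k}(x)=(\phi_k*\nu_t)(x)=\int\phi_k(x-X(u+t))\,d\mu(u).
\]
Covering a ball by balls of radius $2^{-k-1}$, we get
\begin{equation}\label{eq:cover}
\nu_t(B(x,R))\leq CR^d\|\vartheta_{t,k}\|_\infty\quad\text{for all }x\in\R^d\text{ and }R\geq2^{-k}.
\end{equation}

Fix an integer $K\geq1$ and exponents $s,\tau\in(Hd,N]$ with $s+\tau>3Hd$. Let $\cM_s(K)$ be the set of Borel probability measures on $[-K,K]^N$ that satisfy \eqref{eq:frostman}, and define $\cM_\tau(K)$ in the same way. For $\mu\in\cM_s(K)$ and $\rho\in\cM_\tau(K)$, put
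\[
P_k=\int\|\vartheta_{t,k}\|_\infty\,d\rho(t),\qquad D_k=\int\|\vartheta_{t,k+1}-\vartheta_{t,k}\|_\infty\,d\rho(t).
\]
Set
\begin{equation}\label{eq:theta}
\theta=\frac1H\min\Big\{s,\tau,\frac{s+\tau}3\Big\}-d>0,\qquad\eps=\frac{\theta}{3N/H+3d+2}\in(0,1).
\end{equation}
Below, $C$ denotes constants that do not depend on $k$, $\mu$, $\rho$ or the path. The same applies to the meaning of ``$k$ large'', except in statements that hold almost surely.

We aim to prove that almost surely, for all large $k$,
\begin{equation}\label{eq:goal}
D_k\leq2^{-\eps k/2}(1+P_k)\quad\text{for all }\mu\in\cM_s(K)\text{ and }\rho\in\cM_\tau(K).
\end{equation}
For fixed $k$, the set of paths satisfying \eqref{eq:goal} is closed under locally uniform convergence, hence Borel. It is also invariant under adding a constant. So in proving \eqref{eq:goal} we may replace $X$ by the field $Y$ of Proposition~\ref{prop:split}, and we keep the letter $X$ for it.

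For a given $k$, let
\[
\lambda=2^k,\qquad\delta=\lambda^{-(1+2\eps)/H},\qquad r=\lambda^{-(1-\eps)/H},\qquad\ell=2k\lambda^{-1+\eps},\qquad q=\lceil\lambda^{d+\theta}\rceil .
\]
The kernel $\psi=\phi_{k+1}-\phi_k$ has integral $0$ and is supported in $B(0,1/\lambda)$. It satisfies $|\psi|\leq C\lambda^d$ and $|\nabla\psi|\leq C\lambda^{d+1}$. Let $X=X^\flat+X^\sharp$ be the decomposition at range $r$. We use the grids of times and levels
\[
\Gamma=\delta\Z^N\cap[-3K,3K]^N,\qquad\cX=\lambda^{-1-\eps}\Z^d\cap[-\lambda,\lambda]^d,
\]
and the set
\[
\cN=\{(x,g)\in\cX\times\Gamma:|x-X^\flat(g)|\leq\ell\},
\]
which depends only on $X^\flat$. We regard $\Gamma$ as a subset of the group $G=\delta\Z^N/(n\delta\Z^N)$, where $n=\lceil7K/\delta\rceil$. Then $L=\log(8|G||\cX|)$ satisfies $k/C\leq L\leq Ck$.

Let $\Omega_k$ be the event that
\begin{itemize}
\item[(a)] $|X|\leq\lambda/2$ on $[-3K,3K]^N$,
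\item[(b)] $|X(v)-X(v')|\leq\lambda^{-1-\eps}$ for all $v,v'\in[-3K,3K]^N$ with $|v-v'|\leq2\sqrt N\delta$,
\item[(c)] $|X^\sharp(g)|\leq\ell/2$ for all $g\in\Gamma$.
\end{itemize}
Almost surely, $\Omega_k$ occurs for all large $k$. For (a) and (b) this follows from H\"older continuity, since $\delta^H=\lambda^{-1-2\eps}$. The coordinates of $X^\sharp(g)$ have standard deviation $\sigma=\sqrt{c_0}\,\lambda^{-1+\eps}$, so (c) fails with probability at most $Ce^{Ck-k^2/C}$, which is summable.

Let $[u]\in\delta\Z^N$ be obtained by rounding the coordinates of $u$ down. Let $a$ and $b$ be the images of $\mu$ and $\rho$ under $u\mapsto[u]$. For large $k$, the supports of $a$ and $b$ and their sum lie in $\Gamma$, so it makes no difference whether we add their points in $\R^N$ or in $G$. For a map $\pi\colon G\to\cX$, let $h_\pi$ be the function \eqref{eq:h}. We have $\|a\|_\infty\leq C\delta^s$ and $\|b\|_\infty\leq C\delta^\tau$, while by \eqref{eq:theta}
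\[
\max\{\delta^s,\ \delta^\tau,\ \delta^{(s+\tau)/3}\}=\lambda^{-(1+2\eps)(d+\theta)} .
\]
Hence for large $k$ every $h_\pi$ is $q$-admissible.

\begin{lemma}\label{lem:discrete}
Let $k$ be large. On $\Omega_k$, for all $\mu\in\cM_s(K)$ and $\rho\in\cM_\tau(K)$,
\begin{equation}\label{eq:D}
D_k\leq2\max_\pi\Big|\sum_{(x,g)\in\cN}h_\pi(x,g)\,\psi(x-X(g))\Big|+C\lambda^{-\eps}P_k ,
\end{equation}
and for every $\pi$,
\begin{equation}\label{eq:M}
\sum_\cN h_\pi\leq C\ell^dP_k .
\end{equation}
\end{lemma}

\begin{proof}
For $t'$ in the support of $b$ and $x'\in\cX$, put
\[
\Delta(t',x')=\int\psi\big(x'-X([u]+t')\big)\,d\mu(u).
\]
We compare this with $\vartheta_{t,k+1}-\vartheta_{t,k}=\psi*\nu_t$. If $(\psi*\nu_t)(x)\neq0$, then by (a) there is $x'\in\cX$ with $|x-x'|\leq\sqrt d\,\lambda^{-1-\eps}$. By (b), the numbers $\psi(x-X(u+t))$ and $\psi(x'-X([u]+[t]))$ differ by at most $C\lambda^{d-\eps}$. Both vanish unless $|X(u+t)-x|\leq(2+\sqrt d)/\lambda$. So \eqref{eq:cover} gives
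\[
\|\psi*\nu_t\|_\infty\leq\max_{x'\in\cX}|\Delta([t],x')|+C\lambda^{-\eps}\|\vartheta_{t,k}\|_\infty
\]
for $\rho$-almost every $t$.

By (a), the function $\Delta(t',\cdot)$ vanishes at the corners of $\cX$. Its maximum is therefore non-negative and its minimum is non-positive. Let $\pi_+(t')$ and $\pi_-(t')$ be points where they are attained. Integrating with respect to $\rho$, we obtain
\[
D_k\leq\sum_{t'}b(t')\Delta(t',\pi_+(t'))-\sum_{t'}b(t')\Delta(t',\pi_-(t'))+C\lambda^{-\eps}P_k .
\]
For every $\pi$, the definition of $h_\pi$ gives
\[
\sum_{t'}b(t')\Delta(t',\pi(t'))=\sum_{(x,g)\in\cX\times\Gamma}h_\pi(x,g)\,\psi(x-X(g)).
\]
By (c) and the inequality $1/\lambda\leq\ell/2$, the terms with $(x,g)\notin\cN$ vanish. This proves \eqref{eq:D}.

If $(\pi([t]),[u]+[t])\in\cN$, then $|X(u+t)-\pi([t])|\leq2\ell$ by (b) and (c). Hence
\[
\sum_\cN h_\pi\leq\int\nu_t\big(B(\pi([t]),2\ell)\big)\,d\rho(t),
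\]
and \eqref{eq:M} follows from \eqref{eq:cover}.
\end{proof}

We split the sum in \eqref{eq:D} into its conditional mean and its fluctuation. Define
\[
m(x,g)=\E\big(\psi(x-X(g))\mid X^\flat\big),\qquad S(\varphi)=\sum_{(x,g)\in\cN}\varphi(x,g)\big(\psi(x-X(g))-m(x,g)\big).
\]

\begin{lemma}\label{lem:moments}
We have $|m(x,g)|\leq C\lambda^{-\eps}\lambda^{(1-\eps)d}$. Moreover, conditionally on $X^\flat$, the functional $S$ satisfies \eqref{eq:moments} with
\[
A^2=Ck^d\lambda^{2d+\eps(3N/H+2d)} .
\]
\end{lemma}

\begin{proof}
Let $\hat\psi(\xi)=\int e^{i\xi\cdot y}\psi(y)\,dy$. Since $\psi$ has integral $0$, support in $B(0,1/\lambda)$ and $L^1$-norm at most $2$, we have $|\hat\psi(\xi)|\leq2|\xi|/\lambda$. Fourier inversion and the independence of $X^\sharp$ from $X^\flat$ give
\[
m(x,g)=\frac1{(2\pi)^d}\int e^{-i\xi\cdot(x-X^\flat(g))}\,e^{-\sigma^2|\xi|^2/2}\,\hat\psi(\xi)\,d\xi .
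\]
Thus $|m(x,g)|\leq C\lambda^{-1}\sigma^{-d-1}$, which is the first claim.

For the second claim, partition $\R^N$ into half-open grid cubes $J$ of side $r$. Write $S(\varphi)=\sum_JS_J$, where $S_J$ collects the terms with $g\in J$. The number of such terms is at most
\[
n_0=C(r/\delta)^N(\ell\lambda^{1+\eps})^d\leq Ck^d\lambda^{\eps(3N/H+2d)} .
\]
By the Cauchy--Schwarz inequality,
\[
|S_J|^2\leq C\lambda^{2d}n_0\sum_{(x,g)\in\cN,\ g\in J}\varphi(x,g)^2 .
\]
Divide the cubes into $2^N$ classes according to the parities of their indices. Distinct cubes of one class are at distance at least $r$. By Proposition~\ref{prop:split}, the variables $S_J$ of one class are independent and centred, conditionally on $X^\flat$. We apply Theorem~\ref{thm:hoeffding} to each class and add the results by Minkowski's inequality.
\end{proof}

\begin{proposition}\label{prop:main}
Almost surely, \eqref{eq:goal} holds for all large $k$.
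\end{proposition}

\begin{proof}
By Lemma~\ref{lem:moments}, we can apply Lemma~\ref{lem:chain} conditionally on $X^\flat$. The exceptional probabilities $e^{-L}\leq e^{-k/C}$ are summable. So almost surely, for all large $k$, the event $\Omega_k$ occurs and the conclusion of Lemma~\ref{lem:chain} holds for all $q$-admissible functions. Fix such a $k$, and let $\mu$, $\rho$ and $\pi$ be arbitrary.

By \eqref{eq:M} and the first part of Lemma~\ref{lem:moments},
\[
\Big|\sum_\cN h_\pi m\Big|\leq C\lambda^{-\eps}\lambda^{(1-\eps)d}\,\ell^dP_k\leq Ck^d\lambda^{-\eps}P_k .
\]
By Lemma~\ref{lem:chain}, \eqref{eq:M} and the choice of $\eps$ in \eqref{eq:theta},
\[
|S(h_\pi)|^2\leq\frac{CA^2k^2\ell^dP_k}{q}\leq Ck^{2d+2}\lambda^{\eps(3N/H+3d)-\theta}P_k=Ck^{2d+2}\lambda^{-2\eps}P_k .
\]
Substituting these two bounds into \eqref{eq:D}, we get
\[
D_k\leq Ck^{d+1}\lambda^{-\eps}\big(P_k+\sqrt{P_k}\big).
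\]
For large $k$ this implies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a path for which Proposition~\ref{prop:main} holds for all integers $K\geq1$ and all rational pairs of exponents allowed there. Almost every path has this property.

Let $\mu$ satisfy \eqref{eq:frostman} with $s>Hd$. Necessarily $s\leq N$. We may assume that $\max\{Hd,3Hd-s\}<N$, since otherwise there is nothing to prove. Take a rational $\tau$ with $\max\{Hd,3Hd-s\}<\tau\leq N$, and a rational $s'\in(Hd,s]$ with $s'+\tau>3Hd$. Then $\mu\in\cM_{s'}(K)$ for all large $K$. Let $\eps$ be given by \eqref{eq:theta} for the pair $(s',\tau)$, and note that it does not depend on $K$. Consider
\[
\mathcal E=\Big\{t\in\R^N:\sum_{k\geq0}2^{\eps k/4}\|\vartheta_{t,k+1}-\vartheta_{t,k}\|_\infty=\infty\Big\}.
\]
This is a Borel set, because each term of the series is continuous in $t$.

Suppose that $\dimh\mathcal E>\tau$. By Theorem~\ref{thm:frostman}, for large $K$ there is $\rho\in\cM_\tau(K)$ with $\rho(\mathcal E)=1$. Since $P_{k+1}\leq P_k+D_k$, inequality \eqref{eq:goal} gives
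\[
1+P_{k+1}\leq(1+2^{-\eps k/2})(1+P_k)
\]
for all large $k$. Each $P_k$ is finite, so the sequence $(P_k)$ is bounded. Using \eqref{eq:goal} again, we find that $\sum_k2^{\eps k/4}D_k<\infty$. Hence $\rho(\mathcal E)=0$, a contradiction. Thus $\dimh\mathcal E\leq\tau$.

Now let $t\notin\mathcal E$. Then $\vartheta_{t,k}$ converges uniformly to a bounded continuous function $\vartheta_t$, with $\|\vartheta_{t,k}-\vartheta_t\|_\infty=O(2^{-\eps k/4})$. The measures $\vartheta_{t,k}\,d\mathcal L$ converge weakly to $\nu_t$, so $\vartheta_t$ is a density of $\nu_t$. In particular, $\vartheta_{t,k}=\phi_k*\vartheta_t$ has Lipschitz constant $O(2^k)$. Therefore there is a constant $C'$, depending on $\mu$, $t$ and the path, such that
\[
|\vartheta_t(x)-\vartheta_t(y)|\leq C'\big(2^{-\eps k/4}+2^k|x-y|\big)\quad\text{for all }x,y\in\R^d\text{ and }k\geq0 .
\]
Optimising over $k$ shows that $\vartheta_t$ is H\"older continuous with exponent $\eps/(4+\eps)$.

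So the set of $t$ for which $\nu_t$ has no H\"older continuous density has dimension at most $\tau$. Letting $\tau$ decrease to $\max\{Hd,3Hd-s\}$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Fix a path as in Theorem~\ref{thm:main}, a Borel set $E$, and $s$ with $Hd<s<\dimh E$. By Theorem~\ref{thm:frostman}, some compact set $F\subset E$ carries a probability measure $\mu$ satisfying \eqref{eq:frostman}. If $\nu_t$ has a continuous density $\vartheta_t$, then $\{\vartheta_t>0\}$ is a non-empty open subset of the support of $\nu_t$. This support lies in the compact set $X(F+t)\subset X(E+t)$. Hence the set in \eqref{eq:exc} has dimension at most $\max\{Hd,3Hd-s\}$, and we let $s$ increase to $\dimh E$.

Finally, if $Hd\leq N/2$ then $3Hd-\dimh E<2Hd\leq N$, so the exceptional set is Lebesgue null. In the Brownian case $\dimh E\leq1$, and the maximum in \eqref{eq:exc} equals $3/2-\dimh E$.
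\end{proof}

\end{document}
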